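\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\KM}{K^{\mathrm M}}
\newcommand{\Z}{\mathbf Z}
\newcommand{\A}{\mathbf A}
\newcommand{\Gm}{\mathbf G_{\mathrm m}}
\newcommand{\bc}{\mathbf c}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\coker}{coker}

\title{Operations in Milnor $K$-theory with twisted coefficients\\ and in Galois cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
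\maketitle

\begin{abstract}
We determine, over any base field, all operations from Milnor $K$-theory with coefficients in a finite Galois module to a cycle module. This yields all operations on the Galois cohomology $H^i(-,\mu_m^{\otimes j})$ of fields, for $m$ a prime power, whenever the Galois group acts on $\mu_m^{\otimes(j-i)}$ through a cyclic group. They are sums of divided powers with coefficients defined over cyclotomic extensions of the base field. The condition always holds if $m$ is odd or if $-1$ is a square, and we show that it cannot be removed. For an arbitrary finite module, we find exactly when operations on Galois cohomology are determined by their values on sums of symbols.
\end{abstract}

\section*{Introduction}

Let $k$ be a field and $p$ a prime number. In \cite{Vial}, Vial proved that the operations on the mod $p$ Milnor $K$-theory of fields over $k$ are spanned by divided powers. Through the norm residue isomorphism \cite{Voevodsky}, this describes the operations on $H^i(-,\mu_p^{\otimes j})$ when the twist $j$ equals the degree $i$. Cyclic extensions of degree $m$ and the $m$-torsion of the Brauer group correspond to $(i,j)=(1,0)$ and $(2,1)$, and are not of this kind unless $k$ contains the $m$-th roots of unity. Here we allow any twist, any prime power, and more generally any finite Galois module of coefficients.\medskip

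Let $M$ be a cycle module over $k$ in the sense of Rost \cite{Rost}, such as Milnor $K$-theory, Quillen $K$-theory or Galois cohomology. An \emph{operation} from a functor $F$ to $M$ is a family of maps $F(E)\to M(E)$, natural in the extension $E/k$. It need not be additive. For a sum of symbols $x=s_1+\dots+s_l$ in $\KM_i(E)$, set
$$\gamma_n(x)=\sum_{\nu_1<\dots<\nu_n}s_{\nu_1}\cdots s_{\nu_n}.$$
This depends in general on the chosen symbols, but for suitable $y$ the product $\gamma_n(x)\cdot y$ does not; see \cite{Kahn2,Vial}.

Fix integers $i\geq1$ and $j$, and a prime power $m=p^r$. We write $\Z/m(j)$ for $\mu_m^{\otimes j}$. If $p=\mathrm{char}\,k$, we only allow $j=i$, and $H^i(-,\Z/m(i))$ then stands for $\KM_i/m$. Let $\chi$ be the character by which the Galois group of $k$ acts on $\Z/m(j-i)$. Let $G\subseteq(\Z/m)^\times$ be its image and $L/k$ the corresponding extension. We choose a generator $e$ of $\Z/m(j-i)$. It identifies $H^i(E,\Z/m(j))$ with $\KM_i(E)/m$ for all fields $E$ over $L$. Our main result is the following.

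\begin{mainthm}[$4\nmid m$ or $-1\notin G$]\label{A}
Let $k$ be any field, and assume that $4\nmid m$ or that $-1\notin G$. Let $y_0\in M(k)$ and $y_1,y_2,\ldots\in M(L)$ satisfy
\begin{itemize}
\item[(a)] $my_n=0$ and $\sigma y_n=\chi(\sigma)^ny_n$ for $n\geq1$ and $\sigma\in\mathrm{Gal}(L/k)$;
\item[(b)] $\{-1\}^{i-1}y_n=0$ and $y_n=(-1)^iy_n$ for $n\geq2$.
\end{itemize}
Then there is exactly one operation $\varphi:H^i(-,\Z/m(j))\to M$ over $k$ with $\varphi(0)=y_0$ which is given on extensions of $L$ by
$$\varphi(x)=\sum_{n\geq0}\gamma_n(x)\cdot y_n .$$
Every operation over $k$ arises in this way from a unique sequence $(y_n)$.
\end{mainthm}

For a finite Galois module $C$, a \emph{symbol} in $H^i(E,C(i))$ is a class $\{a_1,\dots,a_i\}\cup c$ with $c\in H^0(E,C)$.

\begin{mainthm}[$4\mid m$ and $-1\in G$]\label{B}
Assume that $4\mid m$ and $-1\in G$.
\begin{enumerate}
\item If $G=\{\pm1\}$, the operations $H^i(-,\Z/m(j))\to M$ correspond bijectively to the pairs formed by a sequence $(y_n)$ satisfying (a) and (b), and a sequence $y'_1,y'_2,\ldots\in M(k)$ satisfying (b), such that for $n\geq 1$
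$$2y_n'=0,\qquad (y'_n)_L=(m/2)^ny_n,\qquad (m/2)^{n-1}N_{L/k}(y_n)=0.$$
Here $y_n$ and $y_n'$ are the coefficients of $\gamma_n$ on sums of symbols of the form $s\cup e$ and $s\cup\frac m2e$ respectively.
\item If $G\neq\{\pm1\}$, there is a non-zero operation $H^i(-,\Z/m(j))\to\KM_{i+1}/2$ that vanishes on all sums of symbols.
\end{enumerate}
\end{mainthm}

For $m=p$, $j=i$ and $M=\KM_*/p$, Theorem \ref{A} is the content of Theorems 1 and 2 of \cite{Vial} in positive degree. (The direct sums there should be read as products, as pointed out in \cite{Garrel,Wittich}.) When $p$ does not divide $[L:k]$, a transfer argument reduces Theorem \ref{A} to the case $L=k$. The substance of the theorem lies in the case where $p$ divides $[L:k]$: the cycle module $M$ need not satisfy Galois descent, and yet the operations vanishing at $0$ do.

The second case of Theorem \ref{B} occurs exactly when $j-i$ is odd and $k(\mu_m)/k$ is not cyclic. This forces $8\mid m$, $\mathrm{char}\,k=0$ and $\sqrt{-1}\notin k$. Outside that case, the two theorems give, by \cite{Voevodsky,GL}, all operations on the motivic cohomology groups $H^{i,j}(-,\Z/m)$, $i\geq1$, of fields.\medskip

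One would like a description by divided powers for every finite module of coefficients. Theorem \ref{B} shows that there is none of the above kind, and the next theorem says exactly where the limit lies. A Galois lattice is \emph{invertible} if it is a direct summand of a permutation lattice.

\begin{mainthm}\label{C}
Let $C$ be a finite Galois module of order invertible in $k$, let $Q$ be the kernel of the natural map $\Z[C]\to C$, and let $i\geq1$. The following are equivalent:
\begin{enumerate}
\item for every cycle module $M$, operations $H^i(-,C(i))\to M$ are determined by their values on sums of symbols;
\item the lattice $Q$ is invertible.
\end{enumerate}
These conditions hold if the Galois group acts on $C$ through a group with cyclic Sylow subgroups. When they hold, the operations correspond bijectively to the admissible systems of Definition \ref{adm}. If moreover $i\geq2$ and $C$ has odd order, they correspond to the sequences $(\omega_n)_{n\geq 0}$ of natural multi-additive maps $H^0(E,C)^n\to M(E)$ which commute with norms in each variable, and which are symmetric for $i$ even and skew-symmetric for $i$ odd.
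\end{mainthm}

All three theorems come from Theorem \ref{main}, which determines the operations on Milnor $K$-theory with coefficients in $C$ without any hypothesis on $k$, $C$ or $M$. When $Q$ is not invertible, Galois cohomology has classes that do not come from Milnor $K$-theory, and we do not determine all its operations.\medskip

Vial's theorem has been extended in other directions. Garrel \cite{Garrel} treats powers of the fundamental ideal of the Witt ring, Totaro \cite{Totaro} mod $p$ \'etale motivic cohomology in characteristic $p$, and Wittich \cite{Wittich} Milnor--Witt $K$-theory. None of these works involves twisted coefficients. We borrow several ideas. Lemma \ref{reg} rests on Vial's device of perturbing an element by $m$-th powers, and our operator $D_c$ is a version of Garrel's shift. Taking residues along the boundary of a quasi-trivial torus is the method by which its additive invariants were found in \cite{MPT,GM}. Our presentations of Galois modules are the coflasque resolutions of Colliot-Th\'el\`ene and Sansuc \cite{CTS}; for related results on cyclotomic coefficients, see Kahn \cite{Kahn1}. Finally, the operation of Theorem \ref{B}(2) generalizes Serre's unramified invariant of $\Z/8$ over $\mathbf Q$ \cite[\S33]{GMS}, which reflects Wang's counterexample to Grunwald's theorem.\medskip

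Section 1 collects what we need about cycle modules and introduces Milnor $K$-theory with coefficients. In Section 2 we construct divided powers on quasi-trivial tori by an explicit formula. Section 3 contains the classification of operations. In Section 4 we pass to Galois cohomology and prove Theorems \ref{A}, \ref{B} and \ref{C}.

\section{General facts}

Let $k_s$ be a separable closure of $k$. By a field we mean a finitely generated extension of $k$; nothing is lost, since our functors commute with filtered unions. We use freely the rules of \cite[\S1]{Rost} relating restrictions, norms, products and residues in $M=\bigoplus_dM_d$. Recall that $\{a,-a\}=0$, so that $b^2=\{-1\}^db$ for a symbol $b$ of degree $d$.

For a finite \'etale scheme $Z$ over a field $E$, we put $M(Z)=\bigoplus_{z\in Z}M(E(z))$ and write $N_{Z/E}:M(Z)\to M(E)$ for the norm. An element $w\in M(Z)$ is the same as a natural family of values $w(z)\in M(E')$, for $z\in Z(E')$. A \emph{generator} of $Z$ is a function on $Z$ taking distinct values at distinct geometric points. Generators exist if $E$ is infinite.

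\subsection{Regular maps}

Let $V$ be a smooth $E$-variety, and $A^0(V,M)\subseteq M(E(V))$ the group of classes with no residue along the divisors of $V$. By \cite[\S12]{Rost}, such a class has a value in $M(E')$ at each point of $V(E')$, naturally in $E'$. On a curve, values are computed by the specialization maps $s_\pi(y)=\partial(\{-\pi\}y)$. We call a natural map $V(E')\to M(E')$ \emph{regular} if it arises in this way. A regular map is determined by its value at the generic point. Regular maps are stable under composition with morphisms, under multiplication by symbols of units, and under norms along $V\times Z\to V$.

By homotopy invariance \cite[Propositions 2.2 and 8.6]{Rost}, a regular map on an affine space is constant. Likewise, a regular map on $\Gm\times V$ is uniquely of the form $f_0(v)+\{t\}f_1(v)$ with $f_0$ and $f_1$ regular, and $f_1$ is its residue along $t=0$. We shall constantly use two consequences.
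\begin{itemize}
\item[(H1)] For indeterminates $t_1,\dots,t_d$, the maps $M(E)\to M(E(t_1,\dots,t_d))$ given by restriction and by multiplication by $\{t_1,\dots,t_d\}$ are injective. In particular, to check an identity we may assume $E$ infinite.
\item[(H2)] A regular map on $\Gm^d$ that vanishes whenever one coordinate equals $1$ is of the form $\{t_1,\dots,t_d\}y$, for a unique $y\in M(E)$.
\end{itemize}

\subsection{Milnor $K$-theory with coefficients}

For a finite \'etale $k$-scheme $X$, let $\Z[X]$ be the permutation lattice with basis $X(k_s)$. A homomorphism $\rho:\Z[Y]\to\Z[X]$ is an integer-valued function on $X\times Y$. It acts by
$$\rho:\KM_*(Y_E)\to\KM_*(X_E),\qquad y\mapsto N_{X\times Y/X}(\rho\cdot y),$$
compatibly with composition. A \emph{presentation} of a finite Galois module $C$ is a sequence
$$\Z[Y]\xrightarrow{\ \rho\ }\Z[X]\longrightarrow C\longrightarrow0$$
that remains exact after taking invariants under any open subgroup. There is one with $X=C$. We define
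$$\KM_*(E;C)=\coker\big(\rho:\KM_*(Y_E)\to\KM_*(X_E)\big).$$
The functor $\Hom(\Z[X'],-)$ is a sum of functors of invariants, so the usual comparison of projective resolutions shows that this does not depend on the presentation. It is a cycle module, and its degree $0$ part is $C(E):=H^0(E,C)$. For example,
$$\KM_i(E;(\Z/m)[X])=\KM_i(X_E)/m.$$
The \emph{symbols} of $\KM_i(E;C)$ are the products $s\cdot c$, with $s$ a symbol of $\KM_i(E)$ and $c\in C(E)$.

For $i\geq1$, every element of $\KM_i(E;C)$ can be written as
\begin{equation}\label{gen}
N_{Z/E}\big(\{a_1,\dots,a_i\}\cdot c\big)
\end{equation}
with $Z$ finite \'etale over $E$, $c\in C(Z)$, and $a_1,\dots,a_i$ units on $Z$. To see this, lift the element to a sum of symbols, each supported on one point of $X_E$. Then take for $Z$ the disjoint union of these points, and for $c$ the element defined by $Z\to X$. In particular, an integer that kills $C$ kills $\KM_i(E;C)$.

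\section{Divided powers on quasi-trivial tori}

In this section $Z$ is a finite \'etale scheme over a field $E$. The torus $T_Z=R_{Z/E}\Gm$ is open in the affine space $\A_Z=R_{Z/E}\A^1$.

\subsection{Two lemmas}

\begin{lemma}\label{const}
Let $U=\A^1\setminus S$, where $S=\{0\}$ or $S=\{0,1\}$, and let $f$ be a regular map on $R_{Z/E}U$. Suppose that, for all $z\in Z$ and $s\in S$, the map $f_{E(z)}$ has no residue along the hyperplane $a(z)=s$. Then $f$ is constant. This applies in particular if $f_{E(z)}=0$ for all $z\in Z$.
\end{lemma}

\begin{proof}
Each component of $\A_Z\setminus R_{Z/E}U$ is the image of one of these hyperplanes under the \'etale map $(\A_Z)_{E(z)}\to\A_Z$. The hyperplane maps birationally onto its image, because its general point has only one coordinate equal to $s$. The two residues therefore coincide. So $f$ is regular on $\A_Z$, hence constant.
\end{proof}

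\begin{lemma}\label{reg}
Let $T$ be a torus over $E$ and $m\geq1$. A natural map $f:T(E')\to M(E')$ such that $f(ab^m)=f(a)$ for all $a$ and $b$ is regular.
\end{lemma}

\begin{proof}
Let $\alpha\in M(E(T))$ be the value of $f$ at the generic point. Its pull-backs to $T\times T$ under $(a,b)\mapsto a$ and $(a,b)\mapsto ab^m$ agree. If $D\subset T$ is a prime divisor, then $D\times T$ dominates $T$ under the second map, so this pull-back has no residue along $D\times T$. Hence $\partial_D\alpha$ vanishes over $E(D\times T)$. Restriction from $E(D)$ to this field is injective, as one sees by evaluating at $b=1$. Thus $\alpha\in A^0(T,M)$.

Now let $a\in T(E')$. If $b$ is the generic point of $T_{E'}$, then $ab^m$ lies over the generic point of $T$, so $f(a)=f(ab^m)=\alpha(ab^m)$. The regular map $b\mapsto\alpha(ab^m)$ is therefore constant with value $f(a)$, and we set $b=1$.
\end{proof}

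\subsection{An explicit formula}

Let $Z^{(n)}\subseteq Z^n$ be the scheme of $n$-tuples $(z_1,\dots,z_n)$ of distinct points. The symmetric group acts freely on it. We say that $w\in M(Z^{(n)})$ is \emph{alternating} if its norm along $Z^{(n)}\to Z^{(n)}/\iota$ vanishes for every transposition $\iota$.

Let $f$ be a regular map on $T_Z$. A point $z\in Z(E')$ gives decompositions $Z_{E'}=\{z\}\sqcup Z'$ and $(T_Z)_{E'}=\Gm\times T_{Z'}$, and we write
$$f(t,a')=f(1,a')+\{t\}\,\partial_zf(a').$$
The \emph{coefficients} of $f$ are the elements $w_n\in M(Z^{(n)})$, $n\geq0$, defined by
$$w_n(z_1,\dots,z_n)=(\partial_{z_n}\cdots\partial_{z_1}f)(1).$$
In other words, $w_n(z_1,\dots,z_n)$ is the coefficient of $\{t_1,\dots,t_n\}$ in the restriction of $f$ to the split subtorus with coordinates $t_\nu=a(z_\nu)$.

\begin{proposition}\label{torus}
\begin{enumerate}
\item The coefficients of a regular map on $T_Z$ are alternating, and they determine the map.
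\item Every alternating $w\in M(Z^{(n)})$ is the only non-zero coefficient of a regular map $\lambda_w$. If $n\geq1$ and the unit $a$ is a generator of $Z$, then
\begin{equation}\label{lambda}
\lambda_w(a)=N_{Z^{(n)}/E}\big(\{a(z_1),\,a(z_2)-a(z_1),\,\dots,\,a(z_n)-a(z_{n-1})\}\cdot w\big).
\end{equation}
\item If $n\geq1$, $t\in E^\times$ and $x$ is a generator of $Z$, then
$$\lambda_w(t)=\{t\}\cdot N_{Z^{(n)}/E}\big(\{x(z_1)-x(z_2),\,\dots,\,x(z_{n-1})-x(z_n)\}\cdot w\big).$$
\end{enumerate}
\end{proposition}

For split $Z$, the map $\lambda_w$ is $\sum_{z_1<\dots<z_n}\{a(z_1),\dots,a(z_n)\}\,w(z_1,\dots,z_n)$. It is thus a twisted form of the $n$-th divided power.

\begin{proof}
\emph{Step 1. The coefficients determine $f$.} Suppose they all vanish. The coefficients of $\partial_zf$ are the $w_{n+1}(z,-)$, so $\partial_zf=0$ for all $z$, by induction on $\deg Z$. By Lemma \ref{const}, $f$ is constant, and its value is $w_0=0$.\medskip

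\emph{Step 2. They are alternating.} A transposition changes the sign of $w_n$, as it does that of $\{t_1,\dots,t_n\}$. So it is enough to treat the transposition $\iota$ of the last two variables. A point of $Z^{(n)}/\iota$ with residue field $E'$ consists of distinct points $z_1,\dots,z_{n-2}\in Z(E')$ and a subscheme $Y\subseteq Z_{E'}$ of degree $2$ avoiding them. We replace $f$ by the restriction of $\partial_{z_{n-2}}\cdots\partial_{z_1}f$ to $T_Y$, and so assume $n=\deg Z=2$.

The curve $\A_Z\setminus T_Z$ is then geometrically a pair of lines through the origin. Its normalization is the affine line over $Z$, with coordinate $u$ say, and on it the residue of $f$ is $w_1(z)+\{u\}\,w_2(z,\bar z)$. The differential of the cycle complex has square zero \cite[Lemma 3.3]{Rost}. At the origin this reads $N_{Z/E}(w_2)=0$.\medskip

\emph{Step 3. Formula \eqref{lambda} defines a regular map on $T_Z$.} Take $a$ generic. On $T_Z\times Z^{(n)}$, the class inside the norm can only have residues along the divisors
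$$H_\nu=\{a(z_\nu)=a(z_{\nu+1})\},\qquad 1\leq\nu<n,$$
no two of which share a component. Its residue along $H_\nu$ is $\pm u_\nu\cdot w$, where $u_\nu$ is the symbol with the entry $a(z_{\nu+1})-a(z_\nu)$ removed.

Let $\iota$ be the transposition of $\nu$ and $\nu+1$. It preserves $H_\nu$, and it fixes each function $a(z_\mu)$ on $H_\nu$. So $u_\nu$ comes from $H_\nu/\iota$. Also, the cover $H_\nu\to H_\nu/\iota$ is a base change of $Z^{(n)}\to Z^{(n)}/\iota$. By the projection formula, the norm of $u_\nu\cdot w$ to $H_\nu/\iota$ is therefore zero. Since $H_\nu\to T_Z$ factors through $H_\nu/\iota$ and residues commute with norms, $\lambda_w$ has no residue on $T_Z$. Formula \eqref{lambda} holds on the whole open set of generators, because its right-hand side is regular there.\medskip

\emph{Step 4. Values on scalars, and coefficients.} As $\{a(z_1),-a(z_1)\}=0$, we may divide each entry of the symbol in \eqref{lambda}, other than the first, by $-a(z_1)$. For $a=t(1+\epsilon x)$, with $\epsilon$ an indeterminate, the symbol becomes
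$$\Big\{t(1+\epsilon x(z_1)),\ \frac{\epsilon\,(x(z_1)-x(z_2))}{1+\epsilon x(z_1)},\ \dots,\ \frac{\epsilon\,(x(z_{n-1})-x(z_n))}{1+\epsilon x(z_1)}\Big\}.$$
Applying $s_\epsilon$ gives (3). In particular $\lambda_w(1)=0$ for $n\geq1$.

Put $\lambda_w=w$ for $n=0$. For $n\geq1$, only the components of $Z^{(n)}_{E'}$ on which $z_1=z$ contribute to the residue of \eqref{lambda} along $a(z)=0$. This gives $\partial_z\lambda_w=\lambda_{w(z,-)}$. By induction on $n$, the only non-zero coefficient of $\lambda_w$ is $w$.
\end{proof}

\section{Operations in Milnor $K$-theory with coefficients}

In this section $C$ is any finite Galois module, killed by an integer $m\geq1$ which may be divisible by the characteristic. We fix $i\geq1$ and put $\tau=\{-1\}^{i-1}$. Thus $\tau=1$ if $i=1$, and $2\tau=0$ otherwise.

\begin{definition}\label{adm}
An \emph{admissible system} is a sequence $\omega=(\omega_n)_{n\geq0}$ of natural maps $\omega_n:C(E)^n\to M(E)$ with the following properties, for all fields $E$ and all $\bc\in C(E)^n$.
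\begin{itemize}
\item[(A1)] Exchanging two variables multiplies $\omega_n$ by $(-1)^i$, and $\tau\omega_n$ vanishes when two variables are equal.
\item[(A2)] If $i=1$, then $N_{Z/E}\,\omega_{n+2}(\bc,c,\bar c)=0$ for every \'etale $Z/E$ of degree $2$ and every $c\in C(Z)$ with conjugate $\bar c$.
\item[(A3)] For every finite \'etale $Z/E$ with a generator $x$ and every $c\in C(Z)$,
$$\omega_{n+1}(\bc,N_{Z/E}\,c)=\sum_{d\geq1}\tau^{d-1}N_{Z^{(d)}/E}\big(x_d\cdot\omega_{n+d}(\bc,c(z_1),\dots,c(z_d))\big),$$
where $x_1=1$ and $x_d=\{x(z_1)-x(z_2),\dots,x(z_{d-1})-x(z_d)\}$.
\end{itemize}
\end{definition}

Take $Z$ split of degree $q$ and $c$ constant. Then (A1) and (A3) give $\omega_{n+1}(\bc,qc)=q\,\omega_{n+1}(\bc,c)$. Hence, for $n\geq1$,
\begin{equation}\label{tors}
m\omega_n=0,\quad\text{and $\omega_n$ vanishes when one variable is $0$.}
\end{equation}
In many cases (A3) simply says that $\omega_n$ is additive and commutes with norms; see \S\ref{dp}.

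\begin{theorem}\label{main}
Let $k$ be any field. For every operation $\varphi:\KM_i(-;C)\to M$ there is a unique admissible system $(\varphi_n)$ such that, on all sums of symbols,
\begin{equation}\label{taylor}
\varphi\Big(\sum_{\nu=1}^ls_\nu c_\nu\Big)=\sum_{n\geq0}\ \sum_{\nu_1<\dots<\nu_n}s_{\nu_1}\cdots s_{\nu_n}\cdot\varphi_n(c_{\nu_1},\dots,c_{\nu_n}).
\end{equation}
The map $\varphi\mapsto(\varphi_n)$ is a bijection from operations to admissible systems.
\end{theorem}

We call $(\varphi_n)$ the \emph{system of $\varphi$}. The proof occupies the next two subsections.

\subsection{The system of an operation}\label{nec}

\emph{Step 1. Construction.} Let $\xi\in\KM_i(E;C)$ and $c\in C(E)$. The map
$$(t_1,\dots,t_i)\mapsto\varphi(\xi+\{t_1,\dots,t_i\}c)-\varphi(\xi)$$
is regular by Lemma \ref{reg}, and it vanishes when some $t_\nu$ is $1$. By (H2), there is a unique $D_c\varphi(\xi)\in M(E)$ such that
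$$\varphi(\xi+s\cdot c)=\varphi(\xi)+s\cdot D_c\varphi(\xi)$$
for all symbols $s$ over all extensions of $E$. By uniqueness, $D_c\varphi$ is an operation over $E$. Set
$$\varphi_n(c_1,\dots,c_n)=D_{c_n}\cdots D_{c_1}\varphi(0).$$
Formula \eqref{taylor} follows by induction on $l$. Taking symbols whose entries are indeterminates, we see that \eqref{taylor} characterizes the $\varphi_n$, and that they obey the sign rule in (A1).

Suppose that $c=uc_0$ and $c'=u'c_0$ with $c_0\in C(E)$ and $u,u'\in\Z$. Let $t$, $t'$ and the entries of a symbol $b$ of degree $i-1$ be indeterminates. Then $\{t\}b\,c+\{t'\}b\,c'=\{t^ut'^{u'}\}b\,c_0$ is a single symbol. So $\varphi(\xi+\{t\}b\,c+\{t'\}b\,c')$ has no term in $\{t,t'\}$, that is, $b^2D_{c'}D_c\varphi(\xi)=0$. Since $b^2=\tau b$, we obtain from (H1) that
\begin{equation}\label{cyc}
\tau D_{c'}D_c\varphi=0\quad\text{whenever $c$ and $c'$ lie in a cyclic subgroup of $C(E)$.}
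\end{equation}
This completes the proof of (A1).\medskip

\emph{Step 2. The system determines the operation.} Consider an element \eqref{gen}, and put $b=\{a_2,\dots,a_i\}$. The map $f(a)=\varphi(N_{Z/E}(\{a\}b\,c))$ on $T_Z$ is regular by Lemma \ref{reg}. On the split subtorus with coordinates $t_\nu=a(z_\nu)$, the argument of $\varphi$ is the sum of symbols $\sum_\nu\{t_\nu\}b(z_\nu)c(z_\nu)$. By \eqref{taylor}, the coefficients of $f$ are
\begin{equation}\label{wn}
w_n=\varepsilon_n\,b(z_1)\cdots b(z_n)\,\varphi_n(c(z_1),\dots,c(z_n)),\qquad\varepsilon_n=(-1)^{(i-1)n(n-1)/2}.
\end{equation}
Proposition \ref{torus} now gives the formula
\begin{equation}\label{explicit}
\varphi\big(N_{Z/E}(\{a_1,\dots,a_i\}c)\big)=\sum_{n=0}^{\deg Z}\lambda_{w_n}(a_1).
\end{equation}
Hence $\varphi$ is determined by its system.\medskip

\emph{Step 3. The system is admissible.} For $\bc=(c_1,\dots,c_n)$, the operation $D_{c_n}\cdots D_{c_1}\varphi$ has system $(\varphi_{n+d}(\bc,-))_d$. So we may assume that $\bc$ is empty. For $i=1$, (A2) says that $w_2$ is alternating, which holds by Proposition \ref{torus}.

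For (A3), let $a_1=t,a_2,\dots,a_i$ be indeterminates over $E$, viewed as constant functions on $Z$. The left-hand side of \eqref{explicit} is then $\varphi_0+\{t\}b\,\varphi_1(N_{Z/E}\,c)$. We compute the right-hand side by Proposition \ref{torus}(3), using $b^d=\tau^{d-1}b$. It equals $\varphi_0$ plus $\{t\}b$ times the right-hand side of (A3). Indeed, signs only arise when $i\geq2$ and $d\geq2$, and these terms are killed by $2$. We conclude by (H1).

\subsection{The operation of a system}

Let $\omega$ be an admissible system. For $c\in C(E)$, the maps $\omega_{n+1}(c,-)$ form an admissible system $D_c\omega$ over $E$.

A \emph{datum} over $E$ is a tuple $\delta=(Z,c,a_1,\dots,a_i)$ as in \eqref{gen}. We add data by taking disjoint unions. Given $\delta$, define $w_n$ by \eqref{wn}, with $\omega_n$ in place of $\varphi_n$.\medskip

\emph{Step 4. Each $w_n$ is alternating.} For $i=1$ this follows from (A1) and (A2). Let $i\geq2$. By (A1) and the projection formula, it is enough to prove that
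$$N_{Y/E}(b\,\bar b\,y)=0$$
whenever $Y/E$ is \'etale of degree $2$, $b=\{a_2,\dots,a_i\}$ is a symbol on $Y$, and $y\in M(Y)$ satisfies $\bar y=(-1)^iy$. The left-hand side is a regular function of $(a_2,\dots,a_i)\in T_Y^{i-1}$. It vanishes identically over any field splitting $Y$, because $\bar b\,b\,\bar y=(-1)^{i-1}(-1)^i\,b\,\bar b\,y$. By Lemma \ref{const} it is constant, and it is zero for $a_2=1$.

We may therefore define
$$\Phi_\omega(\delta)=\sum_{n=0}^{\deg Z}\lambda_{w_n}(a_1)\in M(E).$$
This is natural in $E$ and depends only on the isomorphism class of $\delta$.\medskip

\emph{Step 5. Three properties of $\Phi_\omega$.}
\begin{itemize}
\item[(P1)] For fixed $(Z,c)$, the map $\Phi_\omega$ is regular on $T_Z^i$.
\item[(P2)] If one of the units of a datum $\beta$ is identically $1$, then $\Phi_\omega(\delta+\beta)=\Phi_\omega(\delta)$.
\item[(P3)] If $\beta=(\Spec E,c,t_1,\dots,t_i)$, then
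$\Phi_\omega(\delta+\beta)=\Phi_\omega(\delta)+\{t_1,\dots,t_i\}\,\Phi_{D_c\omega}(\delta)$.
\end{itemize}

For (P1), let $T^\circ\subseteq T_Z$ be the open set of generators. By \eqref{lambda}, $\Phi_\omega$ is regular on $T^\circ\times T_Z^{i-1}$. The divisors of $T_Z^i$ missing this open set dominate $T_Z^{i-1}$. The generic value of $\Phi_\omega$ has no residue along them, by Proposition \ref{torus} over the field $E(T_Z^{i-1})$. So this value defines a regular map on $T_Z^i$. It agrees with $\Phi_\omega$ when $a_1\in T^\circ$, hence everywhere, since both are regular in $a_1$.

For (P2) and (P3), we regard both sides as regular functions of the first unit and compare coefficients. In (P2), either we restrict to a subtorus, or the $w_n$ vanish on all tuples that meet the support of $\beta$. In (P3), let $z$ be the added point. The operator $\partial_z$ replaces the coefficients $w_n$ by $w_{n+1}(z,-)$. These are the coefficients of $\{t_2,\dots,t_i\}\,\Phi_{D_c\omega}$, because $\varepsilon_{n+1}=(-1)^{(i-1)n}\varepsilon_n$.\medskip

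\emph{Step 6. The relations.} We claim that $\Phi_\omega(\delta+\beta)=\Phi_\omega(\delta+\beta')$ for all $\delta$ in each of the following cases, where the omitted entries are arbitrary fixed units on $W$.
\begin{itemize}
\item[(R1)] $\beta=(W,c,\dots,a_\nu a,\dots)$ and $\beta'=(W,c,\dots,a_\nu,\dots)+(W,c,\dots,a,\dots)$.
\item[(R2)] $\beta=(W,c,a^m,\dots)$ and $\beta'$ is empty.
\item[(R3)] $\beta=(W,c,\dots,a,\dots,1-a,\dots)$ and $\beta'$ is empty.
\end{itemize}
We argue by induction on $\deg W$, for all fields at once.

Suppose that $\deg W=1$. Then (R2) and (R3) follow from (P3) and \eqref{tors}. In (R1), the two sides differ by $\pm ss'\,\Phi_{D_cD_c\omega}(\delta)$, where $s$ and $s'$ are the two symbols of $\beta'$. These share $i-1$ entries, so $ss'$ is a multiple of $\tau$. As $\tau D_cD_c\omega=0$ by (A1), the difference vanishes.

Suppose next that $W=\{z\}\sqcup W'$ has a rational point $z$. We apply the relation first on $\{z\}$ and then on $W'$, each time absorbing the other part into $\delta$.

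In general, $\Phi_\omega(\delta+\beta)-\Phi_\omega(\delta+\beta')$ is by (P1) a regular function of $a\in R_{W/E}U$. Here $U=\Gm$ for (R1) and (R2), and $U=\A^1\setminus\{0,1\}$ for (R3). By the previous case it vanishes identically over $E(z)$, for every $z\in W$. By Lemma \ref{const} it is constant. For (R1) and (R2), it vanishes at $a=1$ by (P2). For (R3), consider the function
$$(t,u)\mapsto\Phi_\omega\big(\delta+(W,c,\dots,t,\dots,u,\dots)\big)-\Phi_\omega(\delta)$$
of two scalars. By (P1), (P2) and (H2), it has the form $\{t,u\}y$. Our constant is therefore $\{t,1-t\}y=0$.\medskip

\emph{Step 7. An operation on $\KM_i(X_E)/m$.} Choose a presentation $\Z[Y]\to\Z[X]\to C$. Let $\tilde C=(\Z/m)[X]$, and let $\pi:\tilde C\to C$ be the induced map. Consider the data in which $Z$ is a disjoint union of points of $X_E$ and $c$ is defined by $Z\to X$. Modulo (R1)--(R3), they form the group $\KM_i(X_E)/m$. So $\Phi_\omega$ defines an operation $\Phi$ on $\KM_i(-;\tilde C)$, to which \S\ref{nec} applies.

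We claim that its system is $\Phi_n=\omega_n\circ\pi$. By (P3), the equality holds when all the variables are rational points of $X$. Both sides satisfy (A1) and (A3). Every element of $\tilde C(E)$ is a norm $N_{Z/E}\,c$, with $Z$ and $c$ as above, and (A3) replaces such a variable by variables that are points of $X$. The claim follows by induction on the number of variables that are not points.\medskip

\emph{Step 8. Descent to $C$.} If $q\in\tilde C(E)$ and $\pi(q)=0$, then the system of $D_q\Phi$ is zero by \eqref{tors}. So $D_q\Phi=0$ by Step 2. Now fix $\xi\in\KM_i(X_E)/m$, and consider over $E$ the operation
$$\Psi(\eta)=\Phi(\xi+\rho\,\eta)$$
on $\KM_i(-;(\Z/m)[Y])$. We have $D_q\Psi(\eta)=D_{\rho q}\Phi(\xi+\rho\,\eta)=0$ for all $q$. Thus $\Psi$ has the system of a constant, and is constant by Step 2. Hence $\Phi$ factors through $\KM_i(-;C)$. The resulting operation has system $\omega$, because $\tilde C(E)\to C(E)$ is surjective. This proves Theorem \ref{main}.\qed

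\subsection{Divided powers}\label{dp}

An \emph{$n$-form} on $C$ is a natural map $\omega:C(E)^n\to M(E)$ that is additive in each variable and satisfies
$$\omega(\dots,N_{E'/E}\,c,\dots)=N_{E'/E}\,\omega(\dots,c,\dots)$$
in each variable, for $E'/E$ finite separable. We call it \emph{admissible} if $n\leq1$, or if $\tau\omega=0$ and exchanging two variables multiplies $\omega$ by $(-1)^i$.

An admissible $n$-form, completed by zeros, is an admissible system. We denote the corresponding operation by $\gamma_n\cdot\omega$. By \eqref{explicit}, it vanishes on the element \eqref{gen} if $n>\deg Z$, so that infinite sums of such operations make sense.

\begin{corollary}\label{forms}
Assume that $C$ is cyclic as a group, or that $\tau\in m\KM_{i-1}(k)$. Then every operation $\KM_i(-;C)\to M$ is uniquely a sum $\sum_{n\geq0}\gamma_n\cdot\omega_n$, where $\omega_n$ is an admissible $n$-form.
\end{corollary}

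\begin{proof}
We have $\tau\varphi_n=0$ for $n\geq2$, by \eqref{cyc} in the first case and by \eqref{tors} in the second. So only the term $d=1$ remains in (A3). For split $Z$ it says that $\varphi_n$ is additive, and for connected $Z$ that it commutes with norms.
\end{proof}

\begin{remark}
The second hypothesis holds if $i\geq2$ and $m$ is odd. Some hypothesis is needed. For the operation $(x,y)\mapsto xy$ from $(\KM_i/2)^2$ to $\KM_*/2$, the map $\varphi_1$ vanishes on $(1,0)$ and $(0,1)$, but sends $(1,1)$ to $\{-1\}^i$.
\end{remark}

\section{Operations in Galois cohomology}

\subsection{Comparison with Milnor $K$-theory}

Let $C$ be a finite Galois module killed by an integer $m$ invertible in $k$. Put $P=\Z[X]$ with $X=C$, and let $Q$ be the kernel of $P\to C$. The norm residue theorem \cite{Voevodsky} and Shapiro's lemma give isomorphisms
$$\KM_i(X'_E)/q\simeq H^i\big(E,(\Z[X']/q)(i)\big)$$
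for $q$ invertible in $k$, functorial in the permutation lattice $\Z[X']$. They induce a morphism of cycle modules
$$h:\KM_*(-;C)\longrightarrow H^*(-,C(*))$$
which sends $s\cdot c$ to $s\cup c$. For the cycle module structure on the target, see \cite[Remarks 1.11 and 2.5]{Rost}.

\begin{proposition}\label{comp}
If $Q$ is invertible, then $h$ is an isomorphism. Otherwise, for each $i\geq1$, there is a field over which $h$ is not surjective in degree $i$.
\end{proposition}

\begin{proof}
Assume that $Q$ is invertible, and choose the presentation so that $\Z[Y]\to Q$ is a split surjection. Write $H^n(V)$ for $H^n(E,V(i))$. By the norm residue theorem, $\KM_i(Y_E)\to H^i(Q/qQ)$ is surjective for $q=m$ and $q=m^2$. Hence $H^i(Q/m^2Q)\to H^i(Q/mQ)$ is surjective, and multiplication by $m$ induces an injection
$$H^{i+1}(Q/mQ)\to H^{i+1}(Q/m^2Q).$$
As $mP\subseteq Q$, this injection factors through $H^{i+1}(P/mQ)$. The long exact sequence of $0\to Q/mQ\to P/mQ\to C\to0$ therefore yields an exact sequence
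$$H^i(Q/mQ)\to H^i(P/mQ)\to H^i(C)\to0.$$
The map $P/mQ\to C$ factors through $P/mP$, and $H^i(P/mP)=\KM_i(X_E)/m$. So $h$ is surjective.

Let $\xi\in\KM_i(X_E)$ map to zero in $H^i(C)$. Its image under $H^i(P/m^2P)\to H^i(P/mQ)$ comes from $H^i(Q/mQ)$, hence from some $\eta\in\KM_i(Y_E)$. Then $\xi-\rho\eta$ vanishes in $H^i(P/mP)$, so it is divisible by $m$. Thus $\xi$ is zero in $\KM_i(E;C)$, and $h$ is injective.

Assume now that $Q$ is not invertible. Let $B$ be the cokernel of $h$, which is a cycle module. Let $S$ be the torus with cocharacter lattice $Q$. The exact sequence $1\to C(1)\to S\to T_X\to1$ and Hilbert's Theorem 90 give $B_1(E)\simeq H^1(E,S)$. A torus has trivial $H^1$ over every extension of $k$ if and only if its character lattice is invertible \cite{Huruguen}. So $B_1(E)\neq0$ for some $E$. By (H1), $B_i(E(t_2,\dots,t_i))\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
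If $Q$ is invertible, then Proposition \ref{comp}, Theorem \ref{main} and Corollary \ref{forms} give (1) and the stated descriptions. If it is not, the projection $H^i(-,C(i))\to B$ is a non-zero operation vanishing on sums of symbols.

Let $G$ be the image of the Galois group in $\mathrm{Aut}(C)$. The map $P\to C$ is surjective on invariants under each subgroup $H\subseteq G$, so $H^1(H,Q)=0$ for all $H$. If the Sylow subgroups of $G$ are cyclic, every $G$-lattice with this property is invertible, by the theorem of Endo and Miyata \cite{EM}; see also \cite{CTS}.
\end{proof}

\subsection{Cyclic coefficients}

\begin{lemma}\label{descent}
Let $L/k$ be a finite Galois extension with group $G$, and $C$ a finite cohomologically trivial $G$-module. For $n\geq1$, evaluation over $L$ is an isomorphism from the group of $n$-forms on $C$ to $\Hom_G(C^{\otimes n},M(L))$.
\end{lemma}

\begin{proof}
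For a field $E$, put $\tilde E=E\otimes_kL$ and $N=N_{\tilde E/E}$. By cohomological triviality, $N$ induces an isomorphism from the coinvariants $C(\tilde E)_G$ to $C(E)$. An element $f\in\Hom_G(C^{\otimes n},M(L))$ defines a form over $L$, since norms between extensions of $L$ act on $C$ by the degree. This form is $G$-equivariant on $\tilde E$. A form over $k$ inducing $f$ must satisfy
$$\omega(Nc_1,\dots,Nc_n)=\sum_{g_2,\dots,g_n\in G}N f(c_1,g_2c_2,\dots,g_nc_n),\qquad c_\nu\in C(\tilde E),$$
which proves injectivity.

Conversely, since $N\circ g=N$ for $g\in G$, the right-hand side depends only on the classes of the $c_\nu$ in $C(\tilde E)_G$. For the same reason, it is unchanged if another variable is singled out in place of the first. So it defines a natural multi-additive map $\omega$ that satisfies $\omega(\dots,Nc,\dots)=Nf(\dots,c,\dots)$ in each variable. By transitivity of norms, $\omega$ commutes with norms. It induces $f$ over $L$.
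\end{proof}

We return to the notation of the introduction, with $m=p^r$ and $C=\Z/m(j-i)$. If $G$ is cyclic, then $H^i(-,\Z/m(j))=\KM_i(-;C)$. This holds by Theorem \ref{C} and Proposition \ref{comp}, or by definition if $p=\mathrm{char}\,k$. By Corollary \ref{forms}, it then remains to list the admissible forms. Note that every form on a cyclic module is symmetric.

\begin{proof}[Proof of Theorem \ref{A}]
The group $G$ is cyclic: for $4\mid m$ it embeds in $(\Z/m)^\times/\{\pm1\}$. We show that $C$ is cohomologically trivial. It is enough to prove that $\hat H^0(H,C)=0$ for each non-trivial $p$-subgroup $H\subseteq G$, since $H$ is cyclic and $C$ is finite.

Let $H$ have order $q$, and let $u\in\Z$ represent a generator. Then $u^{q/p}$ has order $p$ modulo $m$, and it is not $-1$ if $p=2$. So $u^{q/p}=\pm1+p^{r-1}v$ with $v$ prime to $p$. Here the sign is $+$ and $r\geq2$ if $p$ is odd, while $r\geq3$ if $p=2$. It follows that $u^q-1$ has $p$-adic valuation exactly $r$. The norm of $H$ is multiplication by $(u^q-1)/(u-1)$, so its image is $p^{r-v_p(u-1)}C=C^H$, as required.

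By Lemma \ref{descent}, for $n\geq1$ the map $\omega\mapsto y_n=\omega(e,\dots,e)$ identifies $n$-forms with the elements of $M(L)$ satisfying (a). The form is admissible if and only if $y_n$ satisfies (b). Over an extension of $L$, every class is a sum of symbols $s_\nu\cdot e$, and \eqref{taylor} reads $\varphi(x)=\sum_n\gamma_n(x)y_n$. By (H1), this formula determines the $y_n$ for $n\geq1$, hence it determines $\varphi$ once $\varphi(0)$ is given.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(1)]
Put $e'=\frac m2e$. The group $C(E)$ is generated by $e$ if $E$ contains $L$, and by $e'$ otherwise. An $n$-form, $n\geq1$, is thus determined by
$$y=\omega(e,\dots,e)\in M(L)\quad\text{and}\quad y'=\omega(e',\dots,e')\in M(k).$$
Conversely, a pair $(y,y')$ defines a natural multi-additive map if and only if $y$ satisfies (a), $2y'=0$ and $y'_L=(m/2)^ny$.

Compatibility with $N_{E'/E}$ is automatic if $C(E)=C(E')$. By transitivity, we need only consider $EL/E$ with $E$ not containing $L$. As $N_{EL/E}(e)=0$, the condition is
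$$0=N_{EL/E}\,\omega(e,e',\dots,e')=(m/2)^{n-1}N_{L/k}(y)_E .$$
Finally, the form is admissible if and only if $y$ and $y'$ satisfy (b).
\end{proof}

\begin{example}
Take $i=1$ and $j=0$, and assume that $k(\mu_m)/k$ is cyclic. Condition (b) forces the coefficients with $n\geq2$ to vanish. So every invariant of the group $\Z/m$ with values in a cycle module is the sum of a constant and an additive invariant. For $m$ odd, the additive ones correspond to the elements of $\Hom_G(\mu_m^{\otimes-1},M(k(\mu_m)))$.
\end{example}

\begin{example}
Let $m$ be odd and $i$ even. Take $M=H^*(-,C^{\otimes n}(*))$ and $y_n=e^{\otimes n}$, with all other coefficients zero. Theorem \ref{A} gives divided powers
$$\gamma_n:H^i(-,\mu_m^{\otimes j})\longrightarrow H^{ni}(-,\mu_m^{\otimes nj})$$
over any field of characteristic prime to $m$. They satisfy $n!\,\gamma_n(x)=x^n$, since this holds over $L$. A remark in \cite[\S3.2]{Vial} states the twist as $ni+j-i$. By (a), that twist is possible only when $\chi^{n-1}=1$.
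\end{example}

\begin{remark}
A form on a finite module is a sum of forms on its primary components. So the case of an arbitrary integer $m$ reduces to that of prime powers.
\end{remark}

\subsection{The non-cyclic case}

\begin{proof}[Proof of Theorem \ref{B}(2)]
The $2$-group $G/\{\pm1\}$ is non-trivial, so there is a non-trivial character $\psi:G\to\Z/2$ with $\psi(-1)=0$. We view it in $H^1(k,\Z/2)$. Writing $\bar x$ for the reduction of $x$ modulo $2$, define
$$\theta(x)=\psi\cup\bar x\in H^{i+1}(E,\Z/2)=\KM_{i+1}(E)/2 .$$
This operation is additive, and it vanishes on each symbol $s\cup c$. Indeed, either $\bar c=0$, or $c$ generates $C$. In the second case $E$ contains $L$, and $\psi_E=0$.

It remains to show that $\theta\neq0$. By (H1), applied to classes $x\cup\{t_2,\dots,t_i\}$, we may assume $i=1$. Put $A=C(1)$. Its dual $\hat A=\Hom(A,k_s^\times)$ is cyclic of order $m$, with character $\chi^{-1}$. Let $\psi'\in H^1(k,\hat A)$ be the image of $\psi$ under $\Z/2\subset\hat A$. The image of $\theta(x)$ in $\Br(E)$ is $\psi'\cup x$.

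The class $\psi'$ is not zero. Otherwise, $\psi(\sigma)=\sigma y-y$ for some $y\in\hat A$ and all $\sigma$. Taking $\sigma$ with $\chi(\sigma)=-1$ gives $2y=0$. Then $y$ is invariant and $\psi=0$, a contradiction.

Embed $A$ in a quasi-trivial torus $R$, and put $T=R/A$ and $E=k(T)$. Let $x\in H^1(E,A)$ be the image of the generic point of $T$ under the connecting map. Cup products are compatible with the connecting maps of
$$1\to A\to R\to T\to1\quad\text{and}\quad 0\to\hat T\to\hat R\to\hat A\to0.$$
So $\psi'\cup x$ is, up to sign, the image of $\psi'$ under
$$H^1(k,\hat A)\to H^2(k,\hat T)\to H^2(k,k_s(T)^\times)\to\Br(E).$$
The first map is injective because $\hat R$ is a permutation lattice. The second is injective because $k_s[T]^\times=k_s^\times\oplus\hat T$, and the quotient $k_s(T)^\times/k_s[T]^\times$ is the permutation module of divisors on $T_{k_s}$. The third is injective by Hilbert's Theorem 90. Hence $\theta(x)\neq0$.
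\end{proof}

\begin{remark}
In this case, Theorem \ref{A} applies over the quadratic extension of $k$ fixed by the elements of $G$ congruent to $1$ modulo $4$. Taking norms, we see that every operation vanishing on sums of symbols is killed by $2$. We have not determined the group of these operations, nor which operations on $\KM_i(-;C)$ come from Galois cohomology.
\end{remark}

\end{document}
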